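\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\DM{\mathrm{DM}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cD{\mathcal{D}}
\newcommand\cQ{\mathcal{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp heat kernel bounds]{Sharp Heat Kernel Bounds at All Times and Distances on Arbitrary Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotically hyperbolic manifolds, heat kernel, cut locus, conjugate points.}

\begin{abstract}
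Chen and Hassell proved that the Davies--Mandouvalos heat kernel bounds for $\HH^{n+1}$ hold on asymptotically hyperbolic manifolds that are Cartan--Hadamard and have neither eigenvalues nor a threshold resonance. We remove all three hypotheses and determine the heat kernel of an arbitrary asymptotically hyperbolic manifold up to constants, uniformly over all times and all pairs of points. We also replace smooth conformal compactness by an intrinsic condition on the decay of the curvature, and show that this condition is optimal.

It follows that the Davies--Mandouvalos lower bound always holds. The upper bound holds if and only if there are no eigenvalues, no threshold resonance, and no minimizing geodesic whose endpoints, finite or infinite, are conjugate. In this criterion, absence of conjugate points is neither a necessary nor a sufficient substitute for the last condition.
\end{abstract}

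\maketitle

\section{Introduction}

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $n+1\ge2$, and let $\Delta=\operatorname{div}\nabla$. The heat kernel $H(t,z,z')$ is the integral kernel of $e^{t\Delta}$, that is, the minimal positive solution of
$$
\partial_tH=\Delta_zH,\qquad H(0,\cdot,z')=\delta_{z'}.
$$
Under curvature bounds it is estimated from below by Cheeger--Yau \cite{CY} and from above by Li--Yau \cite{LY}. In negative curvature these two estimates differ by exponentially large factors. On hyperbolic space the true size is known \cite{DM}. We write $r=d(z,z')$, and $a\asymp b$ when $a/b$ lies between two positive constants.

\begin{theorem}[Davies--Mandouvalos]
On $\HH^{n+1}$, for all $t>0$ and $r\ge0$,
\begin{equation}\label{DM}
H(t,z,z')\asymp\DM(t,r):=t^{-\frac{n+1}2}e^{-\frac{n^2t}4-\frac{r^2}{4t}-\frac{nr}2}(1+r+t)^{\frac n2-1}(1+r).
\end{equation}
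\end{theorem}

Following Mazzeo--Melrose \cite{MM}, call $X$ \emph{asymptotically hyperbolic} if it is the interior of a compact manifold with boundary defining function $x$, the metric $x^2g$ is smooth up to the boundary, and $|dx|_{x^2g}=1$ there. Our starting point is the main result of \cite{CH}.

\begin{theorem}[Chen--Hassell]\label{thm:CH}
Estimate \eqref{DM} holds on an asymptotically hyperbolic manifold which is Cartan--Hadamard and whose Laplacian has no eigenvalues and no resonance at $n^2/4$.
\end{theorem}

Chen and Hassell suggested that absence of conjugate points might be enough in place of the Cartan--Hadamard hypothesis, and they left open the lower bounds in the presence of eigenvalues. Their proof rests on the parametrix of Melrose--S\'a Barreto--Vasy \cite{MSV}. This requires the distance function to be smooth off the diagonal, with a uniform description at infinity. Such a description was later proved for simple manifolds by Graham--Guillarmou--Stefanov--Uhlmann \cite{GGSU}; see also Wang \cite{Wang}. It fails as soon as there is a cut locus.

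We allow arbitrary topology, trapping, conjugate points and spectrum, and we assume less at infinity. Say that $X$ has \emph{short range hyperbolic ends} if it is the union of a compact manifold with boundary $Y$ and a collar $[\rho_0,\infty)\times Y$ on which $g=d\rho^2+h_\rho$, the function $\rho$ is convex, and the sectional curvatures satisfy
\begin{equation}\label{decay}
|\sec+1|\le\omega_0(\rho),\qquad\omega_0\text{ nonincreasing},\qquad\int^\infty s\,\omega_0(s)\,ds<\infty .
\end{equation}
Nothing is assumed about derivatives of the curvature. Every asymptotically hyperbolic manifold is of this type, with $\rho=-\log x$ for a geodesic defining function $x$ and $\omega_0(s)=Ce^{-s}$.

The answer involves one geometric and one spectral quantity. Fix a point $o\in X$ and a ball $B$ centred at $o$. Define the \emph{excess} and the \emph{focusing factor} of the pair $(z,z')$ by
\begin{equation}\label{F}
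E(w)=d(z,w)+d(w,z')-r,\qquad
\cF(t,z,z')=1+\Big(\frac r{2t}\Big)^{n/2}\int_Be^{-\frac r{2t}E(w)}\,dw .
\end{equation}
The bottom of the spectrum of $-\Delta$ has the form $n^2/4-\nu^2$ with $\nu\ge0$, and it is an eigenvalue if $\nu>0$ (see Lemma~\ref{lem:return}). We call $X$ \emph{subcritical}, and put $\kappa=0$, if
$$
\int_1^\infty e^{n^2t/4}H(t,o,o)\,dt<\infty .
$$
Otherwise we put $\kappa=1$. On an asymptotically hyperbolic manifold the resolvent is meromorphic at the threshold \cite{MM} and there are no embedded eigenvalues \cite{Mazzeo}. So subcriticality is then exactly the spectral hypothesis of Theorem~\ref{thm:CH}. Finally, let
\begin{equation}\label{Fnu}
F_\nu(t,S)=\frac{e^{-S^2/4t}}{\sqrt{\pi t}}+\nu\,e^{\nu^2t-\nu S}\erfc\Big(\frac S{2\sqrt t}-\nu\sqrt t\Big).
\end{equation}

\begin{theorem}[Heat kernel bounds in general]\label{thm:main}
Let $X$ have short range hyperbolic ends, and let $B$ be any sufficiently large ball centred at $o$. Put $r=d(z,z')$ and $S=d(o,z)+d(o,z')$. Then, uniformly for all $t>0$ and $z,z'\in X$,
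\begin{equation}\label{main}
H(t,z,z')\asymp\DM(t,r)\,\cF(t,z,z')+\kappa\,e^{-n^2t/4-nS/2}F_\nu(t,S).
\end{equation}
\end{theorem}

This lets us decide exactly when \eqref{DM} holds. A \emph{minimizer} is an isometric embedding $\gamma:I\to X$ of a closed interval, bounded or not, with nonempty interior. It is \emph{degenerate} if it carries a nonzero bounded normal Jacobi field that vanishes at each finite endpoint of $I$.

\begin{theorem}[Criterion for the Davies--Mandouvalos bounds]\label{thm:iff}
Let $X$ have short range hyperbolic ends. The lower bound in \eqref{DM} always holds. The upper bound holds if and only if $X$ is subcritical and has no degenerate minimizer.
\end{theorem}

The next result answers the suggestion of \cite{CH} in the negative, and shows that \eqref{decay} cannot be weakened.

\begin{theorem}[Examples]\label{thm:ex}\
\begin{itemize}
\item[(a)] For every $n\ge1$ there is a simply connected, nontrapping, subcritical asymptotically hyperbolic manifold without conjugate points on which the upper bound in \eqref{DM} fails.
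\item[(b)] There is an asymptotically hyperbolic surface with conjugate points on which \eqref{DM} holds.
\item[(c)] Let $\omega_0>0$ be nonincreasing on $[0,\infty)$, with $e^s\omega_0(s)$ nondecreasing and $\int^\infty s\,\omega_0(s)\,ds=\infty$. For every $n\ge1$ there is a subcritical Cartan--Hadamard manifold with $-1-\omega_0(d(o,\cdot))\le\sec\le-1$ on which the lower bound in \eqref{DM} fails.
\end{itemize}
\end{theorem}

\begin{remark}
If $\sec\le0$, the index form of every minimizer is positive, so no minimizer is degenerate. Thus Theorem~\ref{thm:iff} contains Theorem~\ref{thm:CH}, and shows that simple connectivity plays no role in it. On any subcritical $X$, Theorem~\ref{thm:main} gives
$$
\DM(t,r)\lesssim H(t,z,z')\lesssim(1+r/t)^{n/2}\,\DM(t,r).
$$
The exponent $n/2$ is attained whenever the minimizers joining some pair of points fill a set of positive measure.
\end{remark}

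Our proof uses the maximum principle instead of a resolvent parametrix. Laplace integrals like \eqref{F} go back to Molchanov's work \cite{Molchanov} on small time asymptotics at the cut locus; see \cite{BBN,NS} for later developments. Here we need them uniformly at unbounded times and distances. To get past the cut locus we build a supersolution from a sup-convolution of the distance function. That regularization is due to Lasry--Lions \cite{LL}, and Bernard \cite{Bernard} used it for subsolutions of Hamilton--Jacobi equations. Our subsolution refines the comparison argument of \cite{CY}. When $r\lesssim t$ we first damp the compact part of $X$ by a potential, and then remove the potential by Duhamel's formula and the Birman--Schwinger principle. For related gluing and perturbation arguments see \cite{GS,GP}. The metrics in Theorem~\ref{thm:ex}(a) were constructed by Eptaminitakis and Graham \cite{EG} for a different purpose.

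The paper is organized as follows. Section~\ref{sec:geom} contains the geometry. Section~\ref{sec:model} introduces one-dimensional model kernels, divides the problem into three regions and treats the local one. The region where the speed $r/t$ is high occupies Sections~\ref{sec:upper} and~\ref{sec:lower}, and the region of bounded speed occupies Sections~\ref{sec:damped} and~\ref{sec:bottom}. Theorems~\ref{thm:iff} and~\ref{thm:ex} are proved in Section~\ref{sec:iff}, and Section~\ref{sec:open} poses a question.

\section{Geometry of hyperbolic ends}\label{sec:geom}

From now on $X$ has short range hyperbolic ends. Constants may depend on $X$ and on parameters already fixed, but never on points of $X$ or on $t$.

We translate $\rho$ and modify it on a compact set, so that $\rho:X\to[0,\infty)$ is smooth and $1$-Lipschitz, the collar is $\{\rho\ge1\}$, and $\sec\le-1/2$ there. We may assume that \eqref{decay} holds on all of $X$, with $\omega_0$ positive and bounded. We replace $\omega_0$ by its majorant
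$$
\omega(s)=4\int_{1/2}^\infty\min\Big\{\Big(\frac\tau{1+s}\Big)^{3/2},\Big(\frac\tau{1+s}\Big)^{5/2}\Big\}\,\omega_0\big((\tau-1)_+\big)\frac{d\tau}\tau .
$$
Then $(1+s)^{3/2}\omega$ is nonincreasing, $(1+s)^{5/2}\omega$ is nondecreasing, and $\int_0^\infty s\,\omega<\infty$ by Fubini's theorem. Put $\omega_1(s)=\int_s^\infty\omega$ and $\omega_2(s)=\int_s^\infty\omega_1$. Both tend to zero at infinity, and
\begin{equation}\label{omega}
\begin{gathered}
\tfrac23(1+s)\omega(s)\le\omega_1(s)\le2(1+s)\omega(s),\qquad(1+s)^{-5/2}\lesssim\omega(s)\lesssim(1+s)^{-2},\\
\omega(s')\le(1+|s-s'|)^{5/2}\omega(s).
\end{gathered}
\end{equation}

Write $r_z=d(z,\cdot)$ and
$$
u(z,w)=u_z(w)=\rho(z)+\rho(w)-d(z,w).
$$
If $D$ is the diameter of $\{\rho\le1\}$, then $-D\le u(z,w)\le2\min(\rho(z),\rho(w))$. In particular $|r_z-\rho(z)|\le\rho+D$. Hence the function
$$
q_z(s)=\frac1{1+s^2}+\frac1{1+(s-\rho(z))^2}
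$$
satisfies
\begin{equation}\label{q}
\omega(\rho)\lesssim q_z(r_z),\qquad|q_z'|\le q_z\le2,\qquad\int_\RR q_z=2\pi .
\end{equation}

\begin{lemma}\label{lem:geom}\
\begin{itemize}
\item[(i)] On the collar, $\nabla^2\rho=g-d\rho^2+O(\omega(\rho))$ and $h_\rho\asymp e^{2\rho}h_1$.
\item[(ii)] Away from $z$ and its cut locus, $\Delta r_z\le n\coth r_z+C\omega(\rho)$.
\item[(iii)] There is $A_0$ such that a geodesic of length $\ell$ from $z$ to $w$ is minimizing whenever $\rho(z)+\rho(w)-\ell>A_0$. On $\{u_z>A_0\}\setminus\{z\}$ the function $r_z$ is smooth and convex, and
$$
\Delta r_z=n\coth r_z+O(\omega(\rho)),\qquad|\nabla u_z|^2\lesssim e^{u_z-2\rho}.
$$
\item[(iv)] $u(z,z')\ge\min\{u(z,w),u(w,z')\}-C$ for all $z,w,z'$.
\end{itemize}
\end{lemma}

\begin{proof}
Along a unit speed geodesic, the shape operator $\mathsf S$ of the level sets of a distance function satisfies $\mathsf S'+\mathsf S^2=1+O(\omega(\rho))$. Let $m(s)$ be $1$ or $\coth s$. If $\mathsf S\ge0$, then $|\mathsf S-m|'\le-|\mathsf S-m|+C\omega(\rho)$. By \eqref{omega},
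\begin{equation}\label{ric}
|\mathsf S-m|(s)\le e^{-s}|\mathsf S-m|(0+)+C\omega(\rho(s)).
\end{equation}
With $m=1$ this proves (i), because $\omega$ is integrable. For (ii), the function $e=\Delta r_z/n-\coth r_z$ vanishes at $r_z=0$ and satisfies $e'\le-e+\omega(\rho)$ wherever it is positive. We integrate this in the same way.

For (iii), define $\tilde u(v)=\rho(z)+\rho(\exp_zv)-|v|$ on $T_zX$, and let $\cD=\{\tilde u>2\}$. Along a unit speed geodesic from $z$ with parameter $s$, the function $\tilde u$ is nonincreasing. The function $\tau=\rho+s-\rho(z)\ge0$ is nondecreasing, and $2\rho=\tilde u+\tau$. So $\cD$ is star-shaped and its geodesics stay in the collar. The curvature there is negative, so $\exp_z$ is a local diffeomorphism on $\cD$. We pull $g$ and $\rho$ back to $\cD$. Then $|v|$ is convex, and \eqref{ric} gives $\Delta|v|=n\coth|v|+O(\omega(\rho))$.

Along such a geodesic put $y=1-\dot\rho$. By (i) and $\rho\ge\tau/2$,
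$$
\dot y=-\nabla^2\rho(\dot\gamma,\dot\gamma)\le-\big(1-C\omega(\tau/2)\big)\,y\,\dot\tau .
$$
Therefore $|\nabla\tilde u|^2=2y\lesssim e^{-\tau}=e^{\tilde u-2\rho}$, that is,
\begin{equation}\label{lip}
|\nabla e^{-\tilde u/2}|\lesssim e^{-\rho}.
\end{equation}
Moreover, the geodesic ending at $\exp_zv$ projects to a curve in $Y$ of $h_1$-length at most
\begin{equation}\label{proj}
C\int e^{-\rho}\,ds=\frac C2\int e^{-(\tilde u+\tau)/2}(d\tau-d\tilde u)\le C'e^{-\tilde u(v)/2}.
\end{equation}

We claim that $\exp_z$ is injective on $\{\tilde u>A_0\}$ if $A_0$ is large. Since $|v|$ is $1$-Lipschitz for the pulled back metric, a curve of finite length can be lifted to $\cD$ for as long as $\tilde u\ge3$ on the lift. Suppose $\exp_zv_1=\exp_zv_2$ and $\tilde u(v_i)>A_0$. Choose $N$ larger than the values of $\rho$ on both geodesics. As $\partial_\rho\tilde u\ge0$, we can push each point $\theta v_i$, $0\le\theta\le1$, along the lifted field $\partial_\rho$ to a point $c_i(\theta)\in\cD$ at level $\rho=N$. By \eqref{proj}, the paths $\exp_zc_i$ lie in $\{N\}\times Y'$. Here $Y'$ is the $h_1$-ball of radius $C'e^{-A_0/2}$ about the projection of $z$, and this radius is smaller than the injectivity radius of $h_1$. By \eqref{lip} and (i), the radii of $\{N\}\times Y'$ can be lifted from $c_1(0)=c_2(0)$, with $e^{-\tilde u/2}\lesssim e^{-A_0/2}$ on the lifts. This gives a continuous section of $\exp_z$ over $\{N\}\times Y'$. By uniqueness of lifts, both $c_i$ lie in this section, so $c_1(1)=c_2(1)$. Flowing back along $\partial_\rho$ gives $v_1=v_2$.

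If $\tilde u(v)>A_0$, every minimizer from $z$ to $\exp_zv$ also has $\tilde u>A_0$, so it is the geodesic determined by $v$. Thus that geodesic is the unique minimizer, and it has no conjugate points. This proves (iii).

For (iv), let $m$ be the minimum on the right. We may assume $m>2$. Then $\rho(z),\rho(z')\ge m/2$, and by \eqref{proj} the projections of $z$ and $z'$ are within $Ce^{-m/2}$ of each other. Go down from $z$ to level $m/2$, across, and up to $z'$. This path has length at most $\rho(z)+\rho(z')-m+C$.
\end{proof}

By (iii), $X$ has positive injectivity radius. Fix $\iota>0$ such that $40\iota$ is less than both $1$ and the injectivity radius, and such that $\nabla^2r_z^2\ge g$ on $B(z,40\iota)$ for all $z$.

Let $\cI$ be the index form of a minimizer $\gamma:I\to X$, acting on normal fields in $H^1_0(I)$. It is nonnegative, so its null vectors are Jacobi fields. Along an infinite end of $\gamma$, a normal Jacobi field eventually satisfies $(|J|^2)''\ge2|J'|^2+|J|^2$. It therefore lies in $H^1$ if it is bounded. Hence \emph{$\gamma$ is degenerate if and only if $\cI$ has a nonzero null vector}. In particular, the restriction of a minimizer to a proper subinterval is never degenerate. Indeed, a null vector extended by zero would be a Jacobi field vanishing on an interval.

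\begin{lemma}\label{lem:jacobi}
Let $\gamma_j:[-\ell_j,0]\to X$ and $\tilde\gamma_j:[-\tilde\ell_j,0]\to X$ be minimizers starting at the same point $z_j$, with $\ell_j\to\ell\in(0,\infty]$. Suppose that their velocities at $0$ both converge to $\dot\gamma(0)$, for some geodesic $\gamma$. Let $\eta_j\to0$. Suppose that $\tilde\ell_j-\ell_j=o(\eta_j)$, and that $(\dot{\tilde\gamma}_j(0)-\dot\gamma_j(0))/\eta_j$ converges in a chart of the unit tangent bundle. Then the Jacobi field $J$ along $\gamma$ defined by this limit is normal. It vanishes at $-\ell$ if $\ell<\infty$, and it is bounded on $(-\infty,0]$ if $\ell=\infty$.
\end{lemma}

\begin{proof}
All the geodesics have unit speed, so $\langle J,\dot\gamma\rangle$ is constant. If $\ell<\infty$, then $d(\tilde\gamma_j(-\ell_j),\gamma_j(-\ell_j))=o(\eta_j)$, which gives $J(-\ell)=0$.

Let $\ell=\infty$. We have $u(z_j,\gamma_j(-s))\ge s-C$. Fix a large $s$. By Lemma~\ref{lem:geom}(iii), for large $j$ the functions $r_{z_j}$ are convex, with bounded Hessians, on a fixed ball about $\gamma(-s)$. Their values at $\gamma_j(-s)$ and $\tilde\gamma_j(-s)$ differ by $o(\eta_j)$, so $J(-s)\perp\dot\gamma$. Their gradients at these points are the two velocities, so convexity gives $\langle J,J'\rangle(-s)\ge0$. Thus $|J(-s)|$ is nonincreasing for large $s$.
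\end{proof}

\begin{lemma}\label{lem:extend}
For each $R$ there is $\delta\in(0,\iota)$ with the following property. Suppose $\rho(w)\le R$, $r_z(w)\ge\iota$, $r_{z'}(w)\ge\iota$ and $E(w)\le2\delta$. Then every minimizer from $z$ to $w$ remains minimizing for a further length $\delta$.
\end{lemma}

\begin{proof}
Otherwise there are triples $z_j,z_j',w_j$ as in the statement, with excess tending to zero, such that the distance from $w_j$ to the cut locus of $z_j$ tends to zero. Points joined to $z_j$ by two minimizers are dense in its cut locus \cite{Bishop,Wolter}. After moving $w_j$ by $o(1)$, we therefore have distinct minimizers $\gamma_j,\tilde\gamma_j$ from $z_j$ to $w_j$. Follow each of them by the same minimizer from $w_j$ to $z_j'$. Along a subsequence both broken curves converge to minimizers, which have no corner. So they have the same limit $\gamma$.

Apply Lemma~\ref{lem:jacobi} along a further subsequence, with $\eta_j=|\dot{\tilde\gamma}_j(0)-\dot\gamma_j(0)|$. We obtain $J\ne0$ with $J(0)=0$, so the part of $\gamma$ before time $0$ is degenerate. This is impossible, because $\gamma$ minimizes up to time $\iota$.
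\end{proof}

\section{Model kernels and the local region}\label{sec:model}

Put $P=-\Delta-n^2/4$. For $0\le W\in C_c^\infty(X)$, let $K_t^W$ be the kernel of $e^{-t(P+W)}$. Write $K_t=K^0_t=e^{n^2t/4}H(t,\cdot,\cdot)$. Then $e^{-t\sup W}K_t\le K_t^W\le K_t$.

\subsection*{The heat equation on a half-line}
For $s\ge0$ and $\lambda\ge0$, the functions
$$
G_t(s)=\frac{e^{-s^2/4t}}{\sqrt{4\pi t}},\qquad k_t(s)=\frac st\,G_t(s),\qquad F_\lambda(t,s)=\int_0^\infty e^{\lambda y}k_t(s+y)\,dy
$$
solve $\partial_t=\partial_s^2$. For $s>0$ we have $\int_0^\infty e^{-\mu^2t}k_t(s)\,dt=e^{-\mu s}$. Hence $k(s)*k(s')=k(s+s')$, where $*$ is convolution in time. Integration by parts gives
\begin{equation}\label{Fid}
F_\lambda(t,s)=2G_t(s)+2\lambda\int_0^\infty e^{\lambda y}G_t(s+y)\,dy,\qquad-\partial_sF_\lambda=k+\lambda F_\lambda .
\end{equation}
So this notation agrees with \eqref{Fnu}. Three facts follow from these identities and from $G_t(s)\le(4\pi t)^{-1/2}e^{\mu^2t-\mu s}$. First,
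\begin{equation}\label{FG}
F_\lambda\ge2G,\qquad\text{and}\qquad F_\lambda(t,s)\lesssim G_t(s)\quad\text{if }t\le2\text{ or }s\ge4\lambda t .
\end{equation}
Second, for $\mu\ge2\lambda>0$,
\begin{equation}\label{tilt}
e^{-\mu^2t}F_\lambda(t,s)\le2t^{-1/2}e^{-\mu s},\qquad\int_0^\infty e^{-\mu^2t}F_\lambda(t,s)\,dt\le\frac2\mu\,e^{-\mu s}.
\end{equation}
Third, on any set $\{t\ge1,\ s\le\Lambda t\}$ the functions $F_\lambda(t,s)$ and $k_t(1+s)$ have bounded logarithmic derivatives. We call them \emph{stable} there: bounded changes of $t$ and $s$ change them by bounded factors.

\subsection*{Standard local estimates}
Since $X$ has bounded curvature and positive injectivity radius, we may use the following facts \cite{CY,LY,SC}.
\begin{itemize}
\item For bounded $r$ and all $t>0$, $K_t\gtrsim e^{-Ct}t^{-n/2}G_t(r)$.
\item For bounded $t$, $K_t\lesssim t^{-(n+1)/2}e^{-r^2/5t}$. For $t\ge1$, $H\lesssim1$.
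\item (Harnack inequality.) $K_t^W(z,w)\lesssim K^W_{t+1/2}(z',w')$ for $t\ge1/2$, if $d(z,z')$ and $d(w,w')$ are bounded.
\item (Gradient estimate.) Let $\mu\ge1$, and let $v\ge0$ solve $(\partial_t+P)v=0$ on the cylinder $(t-\mu^{-2},t]\times B(w,1/\mu)$. Then $|\nabla v(t,w)|$ is at most $C\mu$ times the mean of $v$ over the cylinder. This follows from Bochner's formula and the Caccioppoli and mean value inequalities.
\end{itemize}

\subsection*{Three regions}
Let $\Lambda_0\ge2n$ be large enough for Propositions~\ref{prop:upper} and~\ref{prop:lower} below. We divide the set of $(t,r)$ into the following regions, and record the size of $e^{n^2t/4+nr/2}\,\DM(t,r)$ in each.
\begin{itemize}
\item[(i)] $t\le2$ and $r\le\max(5\iota,\Lambda_0t)$. The size is $t^{-n/2}G_t(r)$.
\item[(ii)] $r\ge\max(5\iota,\Lambda_0t)$. The size is $(r/t)^{n/2}G_t(r)$.
\item[(iii)] $t\ge2$ and $r\le\Lambda_0t$. The size is $k_t(1+r)$.
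\end{itemize}
Note that $S\ge r$ and $\nu\le n/2$. So by \eqref{FG}, the last term of \eqref{main} is $O(\DM)$ in regions (i) and (ii), and can be ignored there. Also $\cF\asymp1$ whenever $r\le\Lambda_0t$.

\subsection*{Region (i)}
The local estimates give $H\gtrsim\DM$ in this region, and also $H\lesssim\DM$ when $r\le\Lambda_0t$. It remains to show that $H\lesssim\DM$ and $\cF\lesssim1$ when $r\le5\iota$.

On $B(z,10\iota)$ we have $|\Delta r_z-n/r_z|\le Cr_z$. So for suitable $C_1,C_2$ the function $(4\pi t)^{-(n+1)/2}\exp(-r_z^2/4t+C_1r_z^2+C_2t)$ is a supersolution of the heat equation. It therefore dominates the Dirichlet heat kernel of this ball. By the maximum principle, $H$ exceeds the Dirichlet kernel by $O(e^{-10\iota^2/t})$. Hence $H\lesssim\DM$.

Outside $B(z,10\iota)$ we have $E\ge10\iota$. For $w$ inside, let $p$ be the nearest point to $w$ on the segment $\gamma$ from $z$ to $z'$. Convexity gives $r_z(w)^2\ge r_z(p)^2+\frac12d(w,p)^2$, and likewise for $z'$. Thus $E(w)\gtrsim d(w,\gamma)^2$, and integration gives $\cF\lesssim1$. This proves \eqref{main} in region (i).

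\section{Heat kernel upper bounds at high speed}\label{sec:upper}

The singular part of $\Delta r_z$ on the cut locus has the wrong sign for an upper bound. We therefore replace $r_z$ by a function whose Laplacian is bounded below. It has to agree with $r_z$ exactly at the points that matter, because any error will be multiplied by $r/2t$.

Fix a smooth convex function $\chi$ with $\chi(x)=x_+$ for $|x|\ge1$. Then $0\le\chi'\le1$ and $x_+\le\chi(x)\le x_++1$. Put $A_1=A_0+5$ and $A=A_1+D+1$.

\begin{lemma}\label{lem:f}
Given $R\ge1$ and $\delta\in(0,\iota)$, there is $C_0$ such that each $z$ has a $1$-Lipschitz function $f_z$ on $X$ with the following properties.
\begin{itemize}
\item[(i)] $r_z-A\le f_z\le r_z$. Also $f_z\ge\iota$ where $r_z\ge\iota$, and $f_z=r_z$ where $u_z\ge A$.
\item[(ii)] If $\rho(w)\le R$, then $f_z(w)\ge r_z(w)-\delta/2$. If moreover a minimizer from $z$ to $w$ remains minimizing for a further length $\delta$, then $f_z(w)=r_z(w)$.
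\item[(iii)] $\Delta f_z\ge n-C_0\,q_z(f_z)$ as distributions on $X\setminus\{z\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(s)=(\delta^2+s^2)/2\delta$ for $s\le\delta$, and $h(s)=s$ for $s\ge\delta$. Put
$$
\hat r(w)=\sup_{p\in X}\big\{r_z(p)-h(d(p,w))\big\}.
$$
Then $r_z-\delta/2\le\hat r\le r_z$, and $\hat r=r_z$ wherever a minimizer from $z$ extends by $\delta$. This is the case on $B(z,2\iota)$ and, by Lemma~\ref{lem:geom}(iii), on $\{u_z>A_0+2\}$. Each function of $w$ in the supremum is $1$-Lipschitz. By Laplacian comparison, each has distributional Laplacian at least $-C/\delta$. So $\hat r$ has both properties too.

Choose $R'>R$ and a smooth $\eta$ with $0\le\eta'\le1$, such that $\eta(s)=s+D+3$ for $s\le R$ and $\eta(s)=s-A_1$ for $s\ge R'$. Set
$$
b=\rho(z)+\eta(\rho),\qquad f_z=b-\chi(b-\hat r).
$$
Then $\min(b,\hat r)-1\le f_z\le\min(b,\hat r)$, and $f_z=\hat r$ where $b\ge\hat r+1$. We have $b\ge\max(3,\,r_z+u_z-A_1)$ everywhere, and $b\ge r_z+3$ on $\{\rho\le R\}$. Statements (i) and (ii) follow. Next,
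$$
\nabla f_z=(1-\chi')\nabla b+\chi'\nabla\hat r,\qquad
\Delta f_z=(1-\chi')\Delta b+\chi'\Delta\hat r-\chi''|\nabla(b-\hat r)|^2 .
$$
So $f_z$ is $1$-Lipschitz and $\Delta f_z\ge-C$ everywhere.

Now consider $\{\rho>R'\}$. Where $b-\hat r\ge-1$ we have $u_z\ge A_0+3$, so $\hat r=r_z$ and $b-\hat r=u_z-A_1$ nearby. Where $\chi''\ne0$ we also have $u_z\le A_1+1$, so $|\nabla u_z|^2\lesssim e^{-2\rho}$. Lemma~\ref{lem:geom} therefore gives $\Delta f_z\ge n-C\omega(\rho)$ on $\{\rho>R'\}$. With a larger $C$ this holds everywhere, and \eqref{q} yields (iii).
\end{proof}

We now choose $R$ and $\delta$. Suppose that $r\ge5\iota$ and $u(z,z')\le A$. Then $0\le\rho(z)\le r+A$. Let $\ell$ be the point of $[2\iota,r-3\iota]$ nearest to $\rho(z)$, and put
$$
\Sigma=\{\ell\le r_z\le\ell+\iota\}.
$$
On $\Sigma$ we have $r_z\ge2\iota$, $r_{z'}\ge2\iota$ and $u_z=\rho+O(1)$. By Lemma~\ref{lem:geom}(iv), $u_{z'}\le A+C$ at those points of $\Sigma$ where $\rho$ is large. Since $E=2\rho-u_z-u_{z'}+u(z,z')\ge0$, there is $C_1>0$, depending only on $X$, such that
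\begin{equation}\label{slab}
E\ge\rho-C_1\quad\text{on }\Sigma .
\end{equation}
Take $R=2C_1+4A$, take $\delta$ from Lemma~\ref{lem:extend}, and take $f_z$ from Lemma~\ref{lem:f}. In Theorem~\ref{thm:main}, ``sufficiently large'' means that $B\supset\{\rho\le R\}$.

\begin{lemma}\label{lem:tilted}
There is $\mu_1$ such that, uniformly for $\mu\ge\mu_1$, $t>0$ and $r_z(w)\ge2\iota$, the function
$\mathcal K_t(z,w)=e^{-\mu^2t}\big(K_t(z,w)+\mu^{-1}|\nabla_wK_t(z,w)|\big)$ satisfies
$$
\mathcal K_t(z,w)\lesssim\mu^{\frac n2}t^{-\frac12}e^{-(\mu+\frac n2)f_z(w)},\qquad
\int_0^\infty\mathcal K_t(z,w)\,dt\lesssim\mu^{\frac n2-1}e^{-(\mu+\frac n2)f_z(w)} .
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be a large constant, and let $\mu\ge\mu_1=\max(2\lambda,2/\iota)$. Write $q=q_z$ and $\psi(s)=C_0\int_0^sq$, which is bounded. For $s\ge\iota$ set
$$
F(t,s)=F_\lambda(t,s-1/\mu),\qquad\Phi(t,s)=e^{-ns/2+\psi(s)}F(t,s).
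$$
By \eqref{Fid} and $\partial_sk\le k/s$, we have $-F_s\ge\lambda F$ and $F_{ss}\ge(\lambda-2/\iota)|F_s|$. So $\Phi_s\le0\le\Phi_{ss}$ if $\lambda$ is large. For such $\lambda$, a direct calculation also gives
$$
\Phi_t-\Phi_{ss}-(n-C_0q)\Phi_s-\frac{n^2}4\Phi=C_0\,e^{-ns/2+\psi}\Big(q|F_s|-q'F-\frac n2qF\Big)\ge0 .
$$
By Lemma~\ref{lem:f}(iii) and $|\nabla f_z|\le1$, the function $\Phi(t,f_z)$ is a weak supersolution of $\partial_t+P$ on $\{r_z>\iota\}$.

On the sphere $r_z=\iota$ we have $f_z=\iota$. There, for $t\le1$, region (i) gives
$$
K_t\lesssim t^{-n/2}G_t(\iota)\lesssim\mu^{n/2}e^{\iota/4\mu t}G_t(\iota)\le\mu^{n/2}G_t(\iota-1/\mu)\lesssim\mu^{n/2}\Phi .
$$
For $t\ge1$ we have $K_t\lesssim e^{n^2t/4}\le e^{\lambda^2t}\lesssim\Phi$ on the same sphere. Apply the weak maximum principle to the Dirichlet kernels of an exhaustion of $X$. It gives $K_t(z,\cdot)\lesssim\mu^{n/2}\Phi(t,f_z)$ on $\{r_z\ge\iota\}$. With \eqref{tilt}, this proves both estimates for the term $K_t$.

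For the gradient term, extend $K_t$ by zero to $t\le0$ and use the gradient estimate. On its cylinder, $\mu^2t$ and $\mu f_z$ vary by at most $2$, and the mean of $t_+^{-1/2}$ is at most $2t^{-1/2}$. So both estimates persist.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $B^*=\{w\in B:\ r_z(w)\ge2\iota,\ r_{z'}(w)\ge2\iota\}$. If $r\ge5\iota$ and $\mu=r/2t$ is sufficiently large, then
$$
K_t(z,z')\lesssim\mu^{n/2}e^{-nr/2}G_t(r)\Big(1+\mu^{n/2}\int_{B^*}e^{-\mu E}\,dw\Big).
$$
\end{proposition}

\begin{proof}
Note that $\mu^2t-\mu r=-r^2/4t$. If $u(z,z')\ge A$, then $f_z(z')=r$, and Lemma~\ref{lem:tilted} gives the claim.

Otherwise let $\Sigma$ be as above. Let $\zeta$ be a Lipschitz function of $r_z$ that decreases linearly from $1$ to $0$ across $\Sigma$. Differentiating $\int\zeta\,K_s(z,\cdot)K_{t-s}(z',\cdot)$ in $s$, and integrating over $(0,t)$, we find
$$
K_t(z,z')=\int_0^t\!\!\int_\Sigma\nabla\zeta\cdot\big(K_{t-s}(z',\cdot)\nabla K_s(z,\cdot)-K_s(z,\cdot)\nabla K_{t-s}(z',\cdot)\big)\,dw\,ds .
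$$
Split the time integral at $t/2$. Use the pointwise bound of Lemma~\ref{lem:tilted} for the factor whose time exceeds $t/2$, and the integrated bound for the other. This gives
$$
K_t(z,z')\lesssim\mu^ne^{-nr/2}G_t(r)\int_\Sigma e^{-(\mu+n/2)\tilde E}\,dw,\qquad\tilde E=f_z+f_{z'}-r .
$$
There are three cases on $\Sigma$.
\begin{itemize}
\item If $\rho\ge R$, then $\tilde E\ge E-2A\ge\rho/2$ by \eqref{slab}.
\item If $\rho\le R$ and $E\ge2\delta$, then $\tilde E\ge\delta$ by Lemma~\ref{lem:f}(ii).
\item If $\rho\le R$ and $E\le2\delta$, then $\tilde E=E$ by Lemmas~\ref{lem:extend} and~\ref{lem:f}(ii).
\end{itemize}
The volume grows like $e^{n\rho}$, so the first two cases contribute $O(e^{-c\mu})$ to the integral. The points in the third case lie in $B^*$.
\end{proof}

\section{Lower bound on the heat kernel at high speed}\label{sec:lower}

We first prove the Davies--Mandouvalos lower bound in a form that tolerates a potential as large as the speed. Duhamel's formula then converts this tolerance into the factor $\cF$.

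\begin{lemma}\label{lem:sub}
For each bounded set $B'$ there are $\mu_0,c>0$ with the following property. If $\mu\ge\mu_0$ and $0\le W\le\mu1_{B'}$, then
$$
K_t^W(z,w)\ge c\,\mu^{n/2}e^{-nr/2}G_t(r)\qquad\text{whenever }\mu t\le r+1,\quad r=d(z,w).
$$
\end{lemma}

\begin{proof}
For $r\le1$ and large $\mu$, the local estimates give
\begin{equation}\label{loc}
K_t^W\gtrsim e^{-2\mu t}t^{-n/2}G_t(r)\qquad\text{for all }t>0 .
\end{equation}
This proves the lemma when $r\le1$.

Write $q=q_z$. By Lemma~\ref{lem:geom}(ii) and \eqref{q}, there is $C_2$ such that on $\{r_z\ge1\}$
$$
W\le C_2\,\mu\,q(r_z),\qquad\Delta r_z\le n+C_2\,q(r_z).
$$
At a cut point $w$ the second inequality is meant in the sense of Calabi \cite{Calabi}. That is, it holds at $w$ for the smooth upper support function $\tilde r=\varepsilon+d(\gamma(\varepsilon),\cdot)$, where $\gamma$ is a minimizer from $z$ to $w$ and $\varepsilon$ is small.

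Let $\varphi$ be nondecreasing, zero on $(-\infty,\frac14]$, and smooth and positive on $(\frac14,\infty)$. We take it equal to $(x-\frac14)^2$ just to the right of $\frac14$, and equal to $1$ on $[\frac12,\infty)$. Then $\varphi''\ge\varphi'^2/2\varphi-C\varphi1_{x\le1/2}$ where $\varphi>0$. For $s\ge1$ put
$$
\Phi(t,s)=\mu^{n/2}e^{-ns/2-\psi(s)}G_t(s)\,\varphi\Big(\frac s{\mu t}\Big),\qquad\psi(s)=5C_2\int_0^sq .
$$
Where $\Phi>0$, write $\xi=s/t>\mu/4$ and $p=\partial_s\log\varphi(s/\mu t)\ge0$. The factor $\varphi$ is annihilated by $\partial_t+\xi\partial_s$, and $\varphi_{ss}/\varphi\ge p^2/2-C/s^2$. Hence
$$
\frac{\Phi_t-\Phi_{ss}-n\Phi_s-\frac{n^2}4\Phi}\Phi=-\xi\psi'+\psi''-\psi'^2+2\psi'p-\frac{\varphi_{ss}}\varphi\le-5C_2\,\xi q+Cq .
$$
Also $-\Phi_s/\Phi\le\xi/2+C$ and $\mu\le4\xi$. For large $\mu$ we conclude that
\begin{equation}\label{sub1}
\Phi_t\le\Phi_{ss}+(n+C_2q)\Phi_s+\Big(\frac{n^2}4-C_2\mu q\Big)\Phi\qquad\text{where }\Phi>0 .
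\end{equation}
Where in addition $\Phi_s=0$, we have $p\ge\xi/2$, and therefore
\begin{equation}\label{sub2}
\Phi_t/\Phi=\xi^2/4-1/2t-\xi p\le-\xi^2/4\le-\mu .
\end{equation}

We claim that $v:=c\,\Phi(t,s)-K_t^W(z,w)\le0$ whenever $1\le r_z(w)\le s$, if $c$ is small. Taking $s=r_z(w)$ then proves the lemma, because $\mu t\le s+1$ implies $\varphi=1$.

Suppose first that $r_z(w)=1$ and $\Phi(t,s)>0$. By \eqref{loc} and $\mu t\le4s$,
$$
\Phi/K_t^W\lesssim(\mu t)^{n/2}e^{2\mu t}e^{-(s^2-1)/4t}\le(4s)^{n/2}e^{8s}e^{-\mu(s-1)/16}\lesssim1 .
$$
We fix $c$ so that $v\le0$ when $r_z(w)=1$.

Suppose that $v>0$ somewhere. Then for some $T$, the function $e^{-(1+n^2/4)t}v$ has a positive maximum on $\{0<t\le T,\ 1\le r_z(w)\le s\}$. At that point $r_z(w)>1$ and $v_t\ge(1+n^2/4)v$.
\begin{itemize}
\item If $s>r_z(w)$, then $\Phi_s=0$ and $\Delta K^W\ge0$. By \eqref{sub2}, $v_t\le-\mu v$.
\item If $s=r_z(w)$, then $\Phi_s\le0$, and $c\,\Phi(t,\tilde r)-K_t^W$ has a local maximum at $w$. By \eqref{sub1}, $v_t\le(n^2/4-W)v$.
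\end{itemize}
Both cases give a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
If $r\ge5\iota$ and $\mu=r/2t$ is sufficiently large, then
$$
K_t(z,z')\gtrsim\mu^{n/2}e^{-nr/2}G_t(r)\,\cF(t,z,z').
$$
\end{proposition}

\begin{proof}
Lemma~\ref{lem:sub} with $W=0$ gives the estimate with $1$ in place of $\cF$. The set $\{E>\mu^{-1/2}\}$ contributes $O(1)$ to $\cF$, so we may restrict to $E\le\mu^{-1/2}$. Let $W=\mu\zeta$, where $\zeta$ is a fixed cutoff equal to $1$ on $B$. Duhamel's formula and $K\ge K^W$ give
\begin{equation}\label{duh1}
K_t(z,z')\ge\mu\int_B\int_0^tK_s^W(z,w)K_{t-s}^W(w,z')\,ds\,dw .
\end{equation}
Fix $w\in B$ with $E(w)\le\mu^{-1/2}$. Put $d=r_z(w)$ and $d'=r_{z'}(w)$; by symmetry we may assume $d\le d'$. Let $L=d+d'=r+E$ and $a=L/t\in[2\mu,4\mu]$. Define $x_1>0$ by $ax_1^2=d+x_1$. For large $\mu$ we have $x_1\le a^{-1}+\sqrt{d/a}\le\min(L/4,\,d+2)$.

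Consider the times $s=(d+x)/a$ with $x_1/2\le x\le x_1$. They satisfy $s\le3t/4$, $\mu s\le d+1$ and $\mu(t-s)\le d'$. So Lemma~\ref{lem:sub} applies to both factors in \eqref{duh1}. Moreover
$$
G_s(d)\,G_{t-s}(d')=G_t(L)\,G_\tau(x),\qquad\tau=s(t-s)/t\asymp x_1^2 .
$$
The integral of $G_\tau(x)$ over these times is comparable to $1/\mu$. Finally, $G_t(L)=G_t(r)e^{-\mu E-\mu E^2/2r}\asymp G_t(r)e^{-\mu E}$. Thus the inner integral in \eqref{duh1} is at least $c\mu^{n-1}e^{-nr/2}G_t(r)e^{-\mu E}$, which proves the proposition.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} prove \eqref{main} in region (ii).

\section{The damped heat kernel at bounded speed}\label{sec:damped}

\begin{proposition}\label{prop:damped}
There are a nonzero $W\in C_c^\infty(X)$ with $W\ge0$, and a constant $A_2$, with the following property. For every $\Lambda'>0$,
$$
K_t^W(z,w)\lesssim e^{-nr/2}k_t(1+r)\qquad\text{for }t\ge1,\quad r=d(z,w)\le\Lambda't .
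$$
The reverse inequality holds in the same range if $u(z,w)\ge A_2$, or if $w$ is confined to a fixed compact set.
\end{proposition}

We construct an approximate solution $U$, and then correct it by a bounded factor.

Let $\varphi_0$ be the radial solution of $P\varphi_0=0$ on $\HH^{n+1}$ with $\varphi_0(0)=1$. It is decreasing, and it is an average of the functions $e^{-nb/2}$ over Busemann functions $b$. At infinity it has a differentiable expansion $e^{-ns/2}(c_1s+c_2+O(se^{-2s}))$ with $c_1>0$. Hence the functions $\alpha=-2\varphi_0'/\varphi_0$ and $\beta=n\coth s-\alpha$ satisfy
\begin{equation}\label{beta}
0\le\alpha\le n,\qquad s\beta(s)\asymp1,\qquad|s\beta(s)-2|\lesssim(1+s)^{-1}.
\end{equation}

Fix $\Lambda>0$. Let $M\ge A_0+3$ be large, let $T\ge M^2$, and let $\rho(z)\ge2M$. Up to the end of Lemma~\ref{lem:psi}, constants may depend on $\Lambda$, but not on $M$ or $T$ unless we say so. We smooth the distance function by setting
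$$
v=M+\chi(u_z-M),\qquad\sigma=\rho(z)+\rho-v .
$$
Then $\max(u_z,M)\le v\le\max(u_z,M+1)$, so $r_z-M-D-1\le\sigma\le r_z$. Where $u_z\ge M+1$ we have $\sigma=r_z$, and elsewhere $\sigma\ge\rho+1$. By Lemma~\ref{lem:geom}, $\sigma$ is smooth away from $z$. Computing as in Lemma~\ref{lem:f}, we find that on $\{\rho\ge M\}$
\begin{equation}\label{sigma}
0\le1-|\nabla\sigma|^2=\chi'(1-\chi')|\nabla u_z|^2\lesssim\omega(\rho),\qquad\Delta\sigma=n\coth\sigma+O(\omega(\rho)).
\end{equation}

On $\cQ=\{(t,w):t\ge T,\ \sigma(w)\le\Lambda t\}$ put $\xi=\sigma/t$ and
$$
U=t^{-3/2}e^{-\sigma^2/4t}\varphi_0(\sigma),\qquad V=\frac{(\partial_t+P)U}U,\qquad L=\partial_t-\Delta+(\alpha(\sigma)+\xi)\,\nabla\sigma\cdot\nabla .
$$
Then $(\partial_t+P)(U\psi)=U(L\psi+V\psi)$ for any $\psi$. By \eqref{beta} and \eqref{sigma}, on $\{\rho\ge M\}$,
\begin{equation}\label{V}
V=\frac{\sigma\beta(\sigma)-2}{2t}+O(\omega(\rho))=O\Big(\frac1{t\sigma}+\omega(\rho)\Big).
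\end{equation}

\begin{lemma}\label{lem:psi}
There is $\epsilon>0$ such that, for all large $M$, there is a continuous function $\psi$ on $\cQ$, smooth for $w\ne z$, with the following properties.
\begin{itemize}
\item[(i)] $L\psi\ge2|V|$ where $\rho\ge M$ and $w\ne z$.
\item[(ii)] Where $\rho\ge M-1$,
$$
\omega_2(v/2)\le\psi\le C\Big(\omega_2(v/2)+\omega_2\big(M+\min(\sigma,\epsilon\sqrt T)\big)+\omega_2(\sqrt T)\Big)\le1 .
$$
\item[(iii)] Near $z$, $\psi$ is a smooth function plus $-c'r_z+O(r_z^2)$, for some $c'>0$.
\item[(iv)] On $\{\rho\le M\}$, the functions $V,\psi,\nabla\psi,L\psi$ are bounded in terms of $M$, uniformly in $z$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{beta}, there is $\epsilon>0$ such that for large $M$
\begin{equation}\label{eps}
\beta(s)-\frac3{2(M+s)}\ge\frac{2\epsilon^2}s\qquad\text{for all }s>0 .
\end{equation}
Let $m=\sqrt t\,\vartheta(\sigma/\sqrt t)$. Here $\vartheta$ is smooth and nondecreasing, $\vartheta(x)=x$ for $x\le\epsilon$, and $\vartheta$ is constant for $x\ge2\epsilon$. We take $\psi=\sum_{i=1}^4N_i\psi_i$, where
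$$
\psi_1=-\omega_2(\rho),\quad\psi_2=\omega_2(v/2),\quad\psi_3=\omega_2(M+m),\quad\psi_4=\omega_2(\sqrt T)-\omega_2(\sqrt t).
$$
Put $y=1-\nabla\rho\cdot\nabla\sigma\in[0,2]$ and $\theta=\omega_1(M+\sigma)/\sigma$. Write $o(1)$ for quantities that tend to zero as $M\to\infty$. We claim that on $\{\rho\ge M\}$
\begin{equation}\label{tri}
\begin{aligned}
L\psi_1&\ge\tfrac12\omega(\rho)-C\omega_1(\rho)y-C\theta,\\
L\psi_2&\ge\tfrac14\omega_1(\rho)y-C\theta-o(1)\omega(\rho),\\
L\psi_3&\ge\epsilon^2\theta-C\omega(\sqrt t)-o(1)\omega(\rho),\\
L\psi_4&\ge\tfrac13\omega(\sqrt t).
\end{aligned}
\end{equation}
To prove this we use the chain rule $L\omega_2(h)=-\omega_1(h)Lh-\omega(h)|\nabla h|^2$. We also use the following identities, valid up to $O(\omega(\rho))$:
$$
L\rho=-n+(\alpha+\xi)(1-y),\qquad L\sigma=\xi-\beta,\qquad Lv=n(\coth\sigma-1)-(\alpha+\xi)y .
$$

\emph{First line.} Since $n-\alpha\le\beta$, we have $L\psi_1\ge\omega(\rho)-C\omega_1(\rho)\big(y+1/\sigma+\omega(\rho)\big)$. Let $N$ be a large constant. If $\sigma\ge N\rho$, then $C\omega_1(\rho)/\sigma\le\omega(\rho)/4$ by \eqref{omega}. Otherwise $M+\sigma\le(N+1)\rho$, and so $\omega_1(\rho)/\sigma\lesssim\theta$.

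\emph{Second line.} Since $\alpha\to n\ge1$ at infinity, $Lv\le-\frac34y+Ce^{-\sigma}/\sigma+C\omega(\rho)$. We also have $|\nabla v|^2\le2y$, $M\le v\le2\rho$, and $\omega(v/2)\le\frac14\omega_1(v/2)$ for large $M$. Therefore
$$
L\psi_2\ge\tfrac14\omega_1(\rho)y-C\omega_1(M/2)\big(e^{-\sigma}/\sigma+\omega(\rho)\big).
$$
It remains to note that $\omega_1(M/2)e^{-\sigma}\lesssim\omega_1(M+\sigma)$.

\emph{Third line.} If $\sigma<\epsilon\sqrt t$, then $m=\sigma$ and $\xi\le\epsilon^2/\sigma$. By \eqref{omega} and \eqref{eps},
$$
L\psi_3\ge\omega_1(M+\sigma)\Big(\beta-\xi-\frac3{2(M+\sigma)}-C\omega(\rho)\Big)\ge\epsilon^2\theta-o(1)\omega(\rho).
$$
If $\sigma\ge\epsilon\sqrt t$, then $m\asymp\sqrt t$, $|\nabla m|\lesssim1$, $|Lm|\lesssim t^{-1/2}+\omega(\rho)$ and $\theta\lesssim\omega(\sqrt t)$. The inequality follows again.

\emph{Fourth line.} We have $L\psi_4=\omega_1(\sqrt t)/2\sqrt t$, and \eqref{omega} applies.

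Next, $1/t\sigma\lesssim\theta+\omega(\sqrt t)$. Indeed, if $\sigma\le\sqrt t$, then $M+\sigma\le2\sqrt t$ and $\theta\gtrsim t^{-3/4}/\sigma$. Otherwise $1/t\sigma\le t^{-3/2}\lesssim\omega(\sqrt t)$. Now choose $N_1,N_2,N_3,N_4$ in turn, each large compared with the previous ones, and then take $M$ large. Then \eqref{V} and \eqref{tri} give (i).

Statement (ii) holds because $M\le v\le2\rho$ on $\{\rho\ge M-1\}$. In (iii), the coefficient of $r_z$ is $\frac12N_2\omega_1(\rho(z))-N_3\omega_1(M)<0$. For (iv), note that $\sigma\ge1$ and $\Delta\sigma$ is bounded on $\{\rho\le M\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:damped}]
Once $\Lambda,M,T$ are fixed, $U\asymp e^{-nr/2}k_t(1+r)$ on $\cQ$. On the face $t=T$ of $\cQ$, both $U$ and $K^W$ are comparable to $1$.

\emph{Upper bound.} Take $\Lambda=2\mu_1$, a large $M$, and $T=M^2$. Lemma~\ref{lem:tilted}, with $\mu=r/2t$, proves the bound for $\Lambda t\le r\le\Lambda't$, whatever $W$ is. This covers the lateral face $\sigma=\Lambda t$ of $\cQ$.

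Let $\zeta$ be a cutoff that vanishes for $\rho\le M-1$ and equals $1$ for $\rho\ge M$. Put $U_+=U(1+\zeta\psi)$, so that $U\le U_+\le2U$. By Lemma~\ref{lem:psi}, $(\partial_t+P)U_+\ge0$ where $\rho\ge M$, and $(\partial_t+P)U_+\ge-C_MU_+$ elsewhere. Choose $W\ge C_M$ on $\{\rho\le M\}$; this choice does not depend on $z$. Then $U_+$ is a supersolution of $\partial_t+P+W$ away from $z$. By Lemma~\ref{lem:psi}(iii), $K^W-CU_+$ has no spatial maximum at $z$. So the maximum principle gives $K^W\lesssim U$ on $\cQ$. The restrictions $t\ge T$ and $\rho(z)\ge2M$ are removed by the local estimates, the Harnack inequality and stability.

\emph{Lower bound.} Keep this $W$, and choose $\Lambda,M,T$ afresh. Take $\Lambda$ so large that Lemma~\ref{lem:sub} applies to $W$ with $\mu=\Lambda$. That lemma proves the bound for $\Lambda t\le r\le\Lambda't$, and in particular on the lateral face of $\cQ$. Take $M$ so large that $W=0$ on $\{\rho\ge M\}$ and $\omega_2(M)\le1$. On $\cQ\cap\{\rho\ge M\}$ put
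$$
U_-=U\big(1-\psi/\omega_2(M)\big).
$$
By Lemma~\ref{lem:psi}, $U_-$ is a subsolution wherever it is positive, and $U_-\le0$ on $\rho=M$. Also $cU_--K^W$ has no spatial maximum at $z$. Hence $K^W\ge cU_-$.

By Lemma~\ref{lem:psi}(ii), we can choose $T$, and then $A_2\ge4M$, so that $U_-\ge U/2$ when $u(z,w)\ge A_2$ and $r\ge A_2$. For such pairs $\rho(z)\ge2M$ and $\rho(w)\ge M$ hold automatically, so the lower bound is proved for them.

The remaining pairs are reduced to these by bounded displacements and the Harnack inequality. If $u(z,w)\ge A_2>r$, move $w$ a distance $2A_2$ along $\partial_\rho$; this does not decrease $u$. If $w$ lies in a fixed compact set, first move $z$ so that $\rho(z)\ge2A_2$. Then move $w$ to the point at level $A_2/2$ on the $\partial_\rho$-line through $z$.
\end{proof}

\section{The bottom of the spectrum}\label{sec:bottom}

Fix $W$ as in Proposition~\ref{prop:damped}. The effect of removing $W$ is governed by the positive continuous function $\Theta(t)=\langle e^{-tP}W,W\rangle$, $t\ge0$. By the Harnack inequality, $\kappa=0$ exactly when $\Theta$ is integrable. Put
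$$
Z(t,s)=k_t(1+s)\quad\text{if }\kappa=0,\qquad Z(t,s)=F_\nu(t,s)\quad\text{if }\kappa=1 .
$$
In both cases $Z(\cdot,s)=k(s)*Z(\cdot,0)$ for $s>0$.

\begin{lemma}\label{lem:return}
We have $\inf\operatorname{spec}P=-\nu^2\le0$, and this is an eigenvalue if $\nu>0$. Moreover $\Theta(t)\asymp Z(t,0)$ for $t\ge1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:damped}, $K^W_t\asymp t^{-3/2}$ on compact sets for $t\ge1$. Hence $\Theta\gtrsim t^{-3/2}$, and so $\inf\operatorname{spec}P\le0$. It also follows that $P+W\ge0$, so the essential spectrum of $P$ lies in $[0,\infty)$. If $\nu>0$, then $-\nu^2$ is therefore an eigenvalue with a positive eigenfunction, and $\Theta\asymp e^{\nu^2t}\asymp F_\nu(t,0)$.

Let $\nu=0$. Then $\Theta$ is nonincreasing. For $0\le\lambda\le1$ consider the compact nonnegative operators
$$
\mathsf B_\lambda=\int_0^\infty e^{-\lambda t}\,W^{1/2}e^{-t(P+W)}W^{1/2}\,dt .
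$$
They preserve positivity, they are norm continuous in $\lambda$, and $\|\partial_\lambda\mathsf B_\lambda\|\lesssim\lambda^{-1/2}$. Since $P\ge0$, we have $\|\mathsf B_\lambda\|<1$ for $\lambda>0$. The resolvent identity then gives
$$
\hat\Theta(\lambda):=\int_0^\infty e^{-\lambda t}\Theta(t)\,dt=\sum_{j\ge1}\langle\mathsf B_\lambda^jW^{1/2},W^{1/2}\rangle .
$$

Suppose $\|\mathsf B_0\|<1$. Then $|\hat\Theta'(\lambda)|\lesssim\lambda^{-1/2}$. By monotonicity, $t^2\Theta(t)\lesssim|\hat\Theta'(1/t)|\lesssim t^{1/2}$. So $\kappa=0$ and $\Theta\asymp t^{-3/2}$.

Suppose $\|\mathsf B_0\|=1$. Then $\mathsf B_0e=e$ for some nonzero $e\ge0$. We have $e=W^{1/2}\phi$, where $\phi=\int_0^\infty e^{-t(P+W)}W^{1/2}e\,dt$ is a positive solution of $P\phi=0$. In particular $\phi$ is smooth, and $e\asymp W^{1/2}$. The bounds $K^W_t\asymp t^{-3/2}$ give $(\mathsf B_0-\mathsf B_\lambda)e\asymp\sqrt\lambda\,e$ pointwise. For small $\lambda$ it follows that
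$$
(1-C\sqrt\lambda)^je\le\mathsf B_\lambda^je\le(1-c\sqrt\lambda)^je,
$$
and hence $\hat\Theta(\lambda)\asymp\lambda^{-1/2}$. By monotonicity, $t\,\Theta(t)\lesssim\hat\Theta(1/t)\lesssim t^{1/2}$. Consequently
$$
c\,(t/\varepsilon)^{1/2}\le\hat\Theta(\varepsilon/t)\le Ct^{1/2}+t\,\Theta(t)/\varepsilon .
$$
A small fixed $\varepsilon$ now gives $\Theta\gtrsim t^{-1/2}$. So $\kappa=1$ and $\Theta\asymp t^{-1/2}\asymp F_0(t,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in region (iii)]
We show that for any $\Lambda_0$, and for $t\ge2$ and $r\le\Lambda_0t$,
\begin{equation}\label{goal}
K_t(z,z')\asymp e^{-nr/2}k_t(1+r)+e^{-nS/2}Z(t,S).
\end{equation}
This is \eqref{main}, because when $\kappa=0$ the inequality $S\ge r$ shows that the second term is bounded by a multiple of the first.

Choose $b>1$ with $\operatorname{supp}W\subset B(o,b-1)$. If $d(o,z)$ or $d(o,z')$ is less than $2b$, then $S\le r+4b$, so the right side of \eqref{goal} is stable. By the Harnack inequality (and the local estimates when $t$ is bounded), we may therefore assume that both distances are at least $2b$. Write $d=d(o,z)$. We claim that for $w\in\operatorname{supp}W$ and \emph{all} $s>0$,
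\begin{equation}\label{hit}
e^{-nd/2}k_s(d+b)\lesssim K_s^W(z,w)\lesssim e^{-nd/2}k_s(d-b).
\end{equation}
When $d/s$ is bounded, this follows from Proposition~\ref{prop:damped} and the local estimates. When $d/s$ is large, we use Lemma~\ref{lem:sub} with a fixed $\mu$, together with Proposition~\ref{prop:upper}. They give
$$
G_s(d+b-1)\lesssim e^{nd/2}K_s^W(z,w)\lesssim(d/s)^nG_s(d-b+1).
$$
Shifting the argument of either Gaussian by $1$ changes it by a factor of at least $e^{d/4s}$. This absorbs all powers of $d/s$ and proves \eqref{hit}.

Two applications of Duhamel's formula give
\begin{multline*}
K(z,z')-K^W(z,z')=\int W(w)\,K^W(z,w)*K^W(w,z')\,dw\\
+\iint W(w)W(w')\,K^W(z,w)*K(w,w')*K^W(w',z')\,dw\,dw' .
\end{multline*}
Let $\mathsf m$ be the measure $\delta_0+\Theta(t)\,dt$. Using \eqref{hit} for both $z$ and $z'$, we obtain
$$
\mathsf m*k(S+2b)\lesssim e^{nS/2}(K-K^W)(z,z')\lesssim\mathsf m*k(S-2b).
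$$
By Lemma~\ref{lem:return}, the measures $\mathsf m$ and $Z(t,0)\,dt$ give comparable mass to each interval $[j,j+1)$, $j\ge0$. For $s\ge1$ we have $\partial_t\log k_t(s)\ge-9/4$, so $k_t(s)\lesssim k_{t+\tau}(s)$ for $0\le\tau\le2$. We may therefore exchange the two measures at the cost of a unit shift in time:
\begin{equation}\label{diff}
Z(t-1,S+2b)\lesssim e^{nS/2}(K_t-K_t^W)(z,z')\lesssim Z(t+1,S-2b).
\end{equation}

Let $\Lambda$ be much larger than $\Lambda_0$, and note that $u(z,z')=S-r+O(1)$. Suppose $S\ge\Lambda t$. Then $u(z,z')\ge A_2$, so $K_t^W\asymp e^{-nr/2}k_t(1+r)$. By \eqref{FG}, both $Z(t,S)$ and $Z(t+1,S-2b)$ are $O(e^{-\Lambda^2t/64})$, and this is $O(k_t(1+r))$. So \eqref{goal} holds.

Suppose $S\le\Lambda t$. Then \eqref{diff} and stability give $K_t\asymp K_t^W+e^{-nS/2}Z(t,S)$. If $u(z,z')\ge A_2$, Proposition~\ref{prop:damped} turns this into \eqref{goal}. Otherwise $S=r+O(1)$. Then $K_t^W\lesssim e^{-nr/2}k_t(1+r)\lesssim e^{-nS/2}Z(t,S)$, and \eqref{goal} holds again.
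\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Degenerate minimizers and examples}\label{sec:iff}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The lower bound follows from $\cF\ge1$. The upper bound at $z=z'=o$ forces $X$ to be subcritical. So assume that $\kappa=0$.

\emph{Necessity.} Let $\gamma:I\to X$ be degenerate, with Jacobi field $J$. Since $\cI(J)=0$, some sectional curvature along $\gamma$ is positive. So there is a compact interval $I_0$, of positive length and in the interior of $I$, on which $J\ne0$ and $\rho\circ\gamma<1$. Exhaust $I$ by compact intervals $I_j$ that share its finite endpoints, and let $E_j$ be the excess of the endpoints of $\gamma|_{I_j}$.

The function $E_j$ is smooth near $\gamma(I_0)$ and vanishes to second order along $\gamma$. Its transversal Hessian $Q_j(s)\ge0$ is bounded uniformly in $j$ and $s\in I_0$, by Hessian comparison. Cut $J$ off near the infinite ends to obtain $J_j\in H_0^1(I_j)$, with $J_j\to J$ in $H^1$ and $J_j=J$ on $I_0$. The index lemma gives $Q_j(s)(J(s),J(s))\le\cI(J_j)\to0$. Thus $\det Q_j\to0$ uniformly on $I_0$. By Fatou's lemma in Fermi coordinates,
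$$
\liminf_{\mu\to\infty}\mu^{n/2}\int_Be^{-\mu E_j}\,dw\ge(2\pi)^{n/2}\int_{I_0}(\det Q_j(s))^{-1/2}\,ds .
$$
The right side tends to infinity with $j$. So $\cF$ is unbounded, and by Theorem~\ref{thm:main} the upper bound fails.

\emph{Sufficiency.} Assume that no minimizer is degenerate. Only region (ii) is in question. By Proposition~\ref{prop:upper} it is enough to prove that
\begin{equation}\label{vol}
\vol\{w\in B^*:E(w)\le h\}\lesssim h^{n/2}\qquad\text{for all }h>0\text{ and all }z,z' .
\end{equation}
If this fails, there are $z_j,z_j',h_j$ for which the set in \eqref{vol} has volume $N_j^{n+2}h_j^{n/2}$, with $N_j\to\infty$. In particular $h_j\to0$. Some slab $\{c_j\le r_{z_j}\le c_j+\sqrt{h_j}\}$ meets this set in volume at least $cN_j^{n+2}h_j^{(n+1)/2}$. The intersection therefore contains at least $cN_j$ points at mutual distance at least $N_j\sqrt{h_j}$.

Join each of these points to $z_j$ and to $z_j'$ by minimizers. This gives broken geodesics from $z_j$ to $z_j'$, which we parametrize with the corner at time $0$. The unit tangent bundle over $\overline B$ is compact. So we can select two of these curves whose incoming velocities are at distance $\eta_j\to0$ in that bundle. Necessarily $\eta_j\ge N_j\sqrt{h_j}$.

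The corners are small compared with $\eta_j$. To see this, let $v^-$ and $v^+$ be the velocities before and after a corner $w$, and let $p^\pm$ be the points at distance $\iota$ from $w$ on the two legs. For all $w'$,
$$
0\le E(w')\le h_j+d(p^-,w')+d(p^+,w')-2\iota .
$$
The right side has gradient $v^--v^+$ at $w$, and bounded Hessian on $B(w,\iota/2)$. Hence $|v^--v^+|\lesssim\sqrt{h_j}=o(\eta_j)$. The lengths of corresponding legs of the two curves also differ by $O(\sqrt{h_j})$.

Along a subsequence the two curves converge to the same minimizer $\gamma$. Their difference, divided by $\eta_j$, converges to a nonzero Jacobi field with no corner at $0$. Lemma~\ref{lem:jacobi}, applied towards each end, shows that $\gamma$ is degenerate. This contradiction proves \eqref{vol}.
\end{proof}

For the examples we need a test for subcriticality.

\begin{lemma}\label{lem:test}
If $P\phi=0$ for some positive $\phi\gtrsim\rho\,e^{-n\rho/2}$, then $X$ is subcritical.
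\end{lemma}

\begin{proof}
Minimality of the heat kernel gives $\int K_t(o,w)\phi(w)\,dw\le\phi(o)$. If $\kappa=1$, Theorem~\ref{thm:main} gives $K_t(o,\cdot)\gtrsim t^{-1/2}e^{-n\rho/2}$ on $\{\rho\le\sqrt t\}$ for large $t$. The integral would then be at least $c\sqrt t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(a) Eptaminitakis and Graham consider the metrics $d\rho^2+f(\rho)^2g_{S^n}$ on $\RR^{n+1}$ with $f''+\mathsf kf=0$, $f(0)=0$ and $f'(0)=1$. Here $|\mathsf k|\le1$, $\mathsf k=1$ on $[0,a]$, and $\mathsf k=-1$ on $[a+\varepsilon,\infty)$. They prove \cite[Theorem 1 and Section 3]{EG} that there are parameters $(a,\varepsilon)$ arbitrarily close to $(\pi/4,0)$ with the following two properties.
\begin{itemize}
\item The metric is smooth, asymptotically hyperbolic, nontrapping and free of conjugate points.
\item The radial geodesics carry nonzero Jacobi fields that decay at both ends.
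\end{itemize}
On a simply connected manifold without conjugate points, all geodesics minimize. So the radial geodesics are degenerate minimizers, and the upper bound fails by Theorem~\ref{thm:iff}.

It remains to check subcriticality. Write the regular radial solution of $P\phi=0$ as $\phi=e^{-n\rho/2}p$, with $p(0)=1$. With $m=(fe^{-\rho})^n$, the equation becomes $(mp')'=\frac n2m'p$. For $(a,\varepsilon)=(\pi/4,0)$, the function $m$ increases strictly from $0$ on $[0,\pi/4]$ and is constant afterwards. So $p>0$ on $[0,1]$ and $p'(1)>0$. The same holds, uniformly, for nearby parameters. For these, $f=a_+e^\rho+a_-e^{-\rho}$ on $[1,\infty)$ with $a_-/a_+=o(1)$, so $m'/m=o(1)e^{-2\rho}$ there. Gronwall's inequality gives $p'=p'(1)+o(1)$ uniformly on $[1,\infty)$. Hence Lemma~\ref{lem:test} applies.

(b) On $\RR\times(\RR/\varepsilon\mathbb Z)$ take the metric $ds^2+f(s)^2d\theta^2$, with $f(s)=\cosh s-s^2\zeta(s/\varepsilon)$. Here $\zeta\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. This surface is asymptotically hyperbolic. Its curvature is $+1$ along the closed geodesic $s=0$, so it has conjugate points.

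The curvature is bounded uniformly in $\varepsilon$. It equals $-1$ outside the band $|s|\le\varepsilon$, whose diameter is $O(\varepsilon)$. So on every minimizer $\cI(J)\ge\|J\|_{H^1}^2-C\varepsilon\sup|J|^2$. For small $\varepsilon$ this is positive when $J\ne0$, and no minimizer is degenerate.

The function $\phi=f^{-1/2}p(s)$ solves $P\phi=0$ when $p''=Vp$, where $V=f^{-1/2}(f^{1/2})''-\frac14$. This $V$ is bounded uniformly in $\varepsilon$ and equals $\frac14\cosh^{-2}s$ outside the band. For small $\varepsilon$, the even solution with $p(0)=1$ is therefore positive on $[0,1]$ and has $p'(1)>0$. It is then convex on $[1,\infty)$. Lemma~\ref{lem:test} and Theorem~\ref{thm:iff} give \eqref{DM}.

(c) Let $e(s)$ be smooth, constant near $0$, and comparable to a small multiple of $\omega_0(s)$. Take the metric $d\rho^2+f(\rho)^2g_{S^n}$ with $f''=(1+e)f$, $f(0)=0$ and $f'(0)=1$. The radial curvature is $-1-e$, and the tangential curvature is $-1-f^{-2}\int_0^\rho2eff'$. Since $f'\ge f$, we have $\omega_0(s)\le\omega_0(\rho)f(\rho)/f(s)$ for $s\le\rho$. So all sectional curvatures lie in $[-1-\omega_0(\rho),-1]$.

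The function $\delta=f'/f-\coth\rho$ solves $\delta'+(f'/f+\coth\rho)\delta=e$. Hence $\delta\ge0$, and $\delta\gtrsim\omega_0$ for $\rho\ge2$. Now $P\varphi_0(\rho)=n\delta|\varphi_0'|\ge0$. By minimality, the Green function $\mathcal G=\int_0^\infty K_t\,dt$ satisfies
$$
\int_X\mathcal G(o,w)\,n\delta|\varphi_0'|\,dw\le\varphi_0(0)=1 .
$$
In particular $\mathcal G$ is finite, so $X$ is subcritical. The lower bound in \eqref{DM} would give $\mathcal G(o,\cdot)\gtrsim e^{-n\rho/2}$ for $\rho\ge2$. There we also have $f^n\gtrsim e^{n\rho}$ and $|\varphi_0'|\asymp\rho\,e^{-n\rho/2}$. We would obtain $\int^\infty\rho\,\omega_0(\rho)\,d\rho<\infty$, contrary to the hypothesis.
\end{proof}

\section{An open problem}\label{sec:open}

Theorem~\ref{thm:ex}(c) shows that \eqref{main} can fail once the integral in \eqref{decay} diverges, but it does not say what replaces it.

\begin{question}
What is the size of the heat kernel when $|\sec+1|=O(\rho^{-2})$ and the leading coefficient of $\sec+1$ varies over $Y$?
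\end{question}

\end{document}
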